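# NON-INTEGRABILITY OF THE GRAVITATIONAL SPIN DYNAMICS OF TWO BODIES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT/RESUME**

The paper decides whether two gravitating spinning objects have exact constants of motion beyond energy, total angular momentum and the spin lengths. For the leading spin-orbit and spin-spin couplings, with orbital terms from the Newtonian up to the third post-Newtonian (3PN) order, there are none, apart from two explicitly known exceptions. For black holes and neutron stars the complete 3PN Hamiltonian has none at all. With Newtonian orbital motion, the real dynamics of a binary with one spinning black hole is proved to be chaotic. No mass ratio or spin is assumed small.

## 1. INTRODUCTION

Through the gravitomagnetic field, the spins of two objects couple to their orbital motion and to each other. Schäfer [1] presents the leading Hamiltonians of these couplings, which go back to Barker and O'Connell [2]. He notes that the total angular momentum and the spin lengths are conserved, and he gives the Lense-Thirring precession of the orbit in averaged form. A solution by quadratures without averaging would need further constants of motion.

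Such constants exist when only the spin-orbit coupling is kept [3]. With spin-spin coupling, chaos has been found numerically [4], [5], also for the complete 3PN Hamiltonian [6]. Grossman and Levin [7] suggested that it comes from the breaking of homoclinic orbits. On the other hand, Tanay, Stein and Gálvez Ghersi [8] constructed constants which are conserved through 2PN order. Podrápský and Witzany [9] reached 2.5PN order for arbitrary quadrupole moments, and the orbit-averaged equations are integrable as well [10]. None of these results decides whether exact constants exist. The closest non-integrability results known to me concern test bodies, around an oblate planet [11] or a black hole [12].

In this paper the question is settled for arbitrary finite masses. The basic tool is Ziglin's monodromy argument [13], with his use of small complex loops for real-analytic constants [14]. The link between monodromy and scattering along a homoclinic orbit is taken from [15], [16]. What is new is the determination of the monodromy for spinning binaries. It uses the orbital angular momentum as a large parameter, so that masses and spins can stay fixed.

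The results concern the truncated Hamiltonians as exact dynamical systems, as they are used in [4]–[6]. They do not conflict with perturbative integrability, and they make no claim about the full Einstein equations.

## 2. THE HAMILTONIANS AND THEIR CONSTANTS OF MOTION

We put $G=c=1$, $M=M_1+M_2$, $\nu_a=M_a/M$, $\nu=\nu_1\nu_2$ and $\mu=\nu M$. Time is measured in units of $M$. The rest-frame variables of [1] are scaled as $\mathbf r=\mathbf R/M$, $\mathbf p=\mathbf P/\mu$, $\mathbf s_a=\mathbf S_a/\mu M$ and $h=H/\mu$. Further, $u=1/r$, $\mathbf n=u\mathbf r$, $p_r=\mathbf n\cdot\mathbf p$, $\mathbf l=\mathbf r\times\mathbf p$ and $\mathbf J=\mathbf l+\mathbf s_1+\mathbf s_2$. The Hamiltonian with leading-order spin couplings reads

$$
h=h_0+u^3\Big[\sum_a\gamma_a\,\mathbf s_a\!\cdot\mathbf l+\frac12\sum_{a,b}q_{ab}\big(3(\mathbf s_a\!\cdot\mathbf n)(\mathbf s_b\!\cdot\mathbf n)-\mathbf s_a\!\cdot\mathbf s_b\big)\Big],\tag{1}
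$$

$$
\gamma_1=\tfrac12\nu_2(3+\nu_1),\quad \gamma_2=\tfrac12\nu_1(3+\nu_2),\quad q_{11}=\kappa_1\nu_2^2,\quad q_{22}=\kappa_2\nu_1^2,\quad q_{12}=q_{21}=\nu .\tag{2}
$$

The constants $\kappa_a\ge0$ measure the spin-induced quadrupole moments. The value $\kappa_a=0$ gives Eq. 30 of [1], and $\kappa_a=1$ gives the Kerr interaction, Eq. 34 of [1]. Neutron stars have $\kappa_a>1$.

The orbital part $h_0$ is the ADM Hamiltonian through post-Newtonian order $N\le3$, see [17]. It is a polynomial in $p^2,p_r^2,u$,

$$
\begin{aligned}
h_0&=f(p^2)+u\,g(p^2,p_r^2)+O(u^2),\\
f&=\tfrac12p^2-\tfrac18(1-3\nu)p^4+\tfrac1{16}(1-5\nu+5\nu^2)p^6+\dots,\\
g&=-1-\tfrac12\big[(3+\nu)p^2+\nu p_r^2\big]+\dots
\end{aligned}\tag{3}
$$

Here $f$ and $g$ have degrees $2N+2$ and $2N$ in the momentum, and $h_0=p^2/2-u$ for $N=0$. For $N=1,2,3$ the coefficient of $p_r^{2N}$ in $g$ is $-\nu/2$, $-3\nu^2/8$, $-5\nu^3/16$, respectively.

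The spin lengths are kept fixed, and at least one of them is non-zero. A non-spinning object is omitted from all sums. A constant of motion $F$ is called *additional* if $dF\wedge dh\wedge dJ_1\wedge dJ_2\wedge dJ_3\not\equiv0$. *Meromorphic* refers to the connected complex manifold $u^2\,\mathbf r\cdot\mathbf r=1$, $\mathbf s_a\cdot\mathbf s_a=\text{const}$. This class contains all rational functions of $\mathbf r,r,\mathbf p,\mathbf s_a$.

**Theorem 1.** *Let $N\in\{0,1,2,3\}$. The Hamiltonian of Eq. 1 has an additional meromorphic constant of motion if and only if*

*(a) only one object spins, and it has $\kappa=0$; or*

*(b) both objects spin, $M_1=M_2$ and $\kappa_1=\kappa_2=1$.*

*For $N=0$ the same holds for real-analytic constants on the real phase space.*

**Theorem 2.** *Let $\kappa_a\ge1$. The complete 3PN ADM Hamiltonian, including the next-to-leading spin-orbit and spin-spin terms [18]–[20], has no additional meromorphic constant of motion, whatever the masses and the spin lengths.*

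**Theorem 3.** *Let $N=0$, and let one object spin, with $\kappa=1$. For all masses and every non-zero spin there is an interval of values of $|\mathbf J|$ with the following property. For all but countably many values in it, the motion reduced by rotations has hyperbolic periodic orbits with transverse homoclinic orbits. It therefore has horseshoes of bound orbits and positive topological entropy.*

At most three independent functions of $h$ and $\mathbf J$ commute, whereas there are four or five degrees of freedom. Theorems 1 and 2 thus exclude Liouville integrability outside the cases (a) and (b).

In case (a), $\mathbf l^2$ is conserved. In case (b), $h$ contains the spins only through $\mathbf s=\mathbf s_1+\mathbf s_2$, so $\mathbf s^2$ is conserved. The variables $\mathbf r,\mathbf p,\mathbf s$ then obey the equations for one spinning black hole, to which Theorems 1 and 3 apply. From now on (a) and (b) are excluded.

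## 3. SMALL TILTS OF ALIGNED SPINS

### 3.1 <u>The linearized precession</u>

Let $\Sigma$ be the set of states with $\mathbf J$ along the third axis. It contains the aligned states $\mathbf s_a=\sigma_a\mathbf e_3$, for which we choose $\sigma_a=-|\mathbf s_a|$. Put

$$
\ell=J_3-\sum_a\sigma_a,\qquad z_a=s_a^1+is_a^2,\qquad \bar z_a=s_a^1-is_a^2 .
$$

In the complex domain $z_a$ and $\bar z_a$ are independent. Let $\phi$ be the azimuth of $\mathbf n$. Near aligned states with $\ell\ne0$, the variables $r,p_r,\phi,\ell,z_a,\bar z_a$ are coordinates on $\Sigma$. Indeed, $\mathbf l=\mathbf J-\sum\mathbf s_a$, the relation $\mathbf n\cdot\mathbf l=0$ fixes $n^3$, and $\mathbf p=p_r\mathbf n+u\,\mathbf l\times\mathbf n$.

The aligned motion is planar, with $p^2=p_r^2+\ell^2u^2$ and Hamiltonian

$$
h=h_0-\lambda u^3,\qquad \lambda=\alpha\ell+\beta,\qquad \alpha=-\sum\gamma_a\sigma_a>0,\qquad \beta=\tfrac12\sum q_{ab}\sigma_a\sigma_b\ge0 .\tag{4}
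$$

The spins obey

$$
\dot{\mathbf s}_a=u^3\Big[\gamma_a\mathbf l+\sum_bq_{ab}\big(3(\mathbf s_b\cdot\mathbf n)\mathbf n-\mathbf s_b\big)\Big]\times\mathbf s_a .
$$

To first order, the transverse part of $\mathbf l$ is $-\sum z_b$, and $2\ell n^3=\sum(z_be^{-i\phi}+\bar z_be^{i\phi})$. Insertion gives $\dot z=iu^3(Kz-e^{2i\phi}Q\bar z)$. With $d_a=\sum_bq_{ab}\sigma_b$, the two matrices are

$$
Q_{ab}=\tfrac32\sigma_a\Big(q_{ab}+\frac{d_a}{\ell}\Big),\qquad K_{ab}=(\gamma_a\ell-d_a)\delta_{ab}+\sigma_a(\gamma_a+q_{ab})-Q_{ab}.\tag{5}
$$

For the co-rotating vector $X=(e^{-i\phi}z,\;e^{i\phi}\bar z)$ this becomes

$$
\dot X=(\dot\phi A+u^3B)X,\qquad A=-i\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad B=i\begin{pmatrix}K&-Q\\Q&-K\end{pmatrix}.\tag{6}
$$

Both $K$ and $Q$ are symmetric with respect to the form $\Theta_{ab}=\delta_{ab}/\sigma_a+1/\ell$, because

$$
\begin{aligned}
(\Theta Q)_{ab}&=\tfrac32\big[q_{ab}+(d_a+d_b)/\ell+2\beta/\ell^2\big],\\
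\big(\Theta(K+Q)\big)_{ab}&=\delta_{ab}(\gamma_a\ell-d_a)/\sigma_a+\gamma_a+\gamma_b+q_{ab}-\alpha/\ell .
\end{aligned}
$$

For large positive $\ell$ the form $-\Theta$ is positive definite. In an orthonormal eigenbasis of $K$, the matrix $Q$ is symmetric and Eq. 6 is a linear Hamiltonian system in standard form.

### 3.2 <u>Large orbital angular momentum</u>

**Lemma 1.** *The eigenbasis of $K$ can be chosen analytic in $1/\ell$ at $\ell=\infty$, and the eigenvalues are $\gamma_a\ell+O(1)$. For one spin, $Q$ has a non-zero limit. For two spins the difference of the eigenvalues is of order $\ell$ if $M_1\neq M_2$, and has a non-zero limit if $M_1=M_2$. In the eigenbasis one of the following holds:*

*(i) at least two of $Q_{11},Q_{12},Q_{22}$ have non-zero limits;*

*(ii) $M_1\ne M_2$, $\kappa_1=\kappa_2=0$, and $Q_{12},\ \ell Q_{11},\ \ell Q_{22}$ have non-zero limits.*

*Proof.* The case of one spin is read off from Eq. 5.

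For unequal masses, $K/\ell\to\operatorname{diag}(\gamma_1,\gamma_2)$ with $\gamma_1-\gamma_2=\frac32(\nu_2-\nu_1)\neq0$. The eigenbasis thus tends to the coordinate directions, and (i) holds unless both $\kappa_a$ vanish. If they do, first-order perturbation theory gives, in the eigenbasis,

$$
\ell Q_{11}\to\tfrac32\nu\sigma_1\sigma_2\Big(1+\frac{\gamma_1+\gamma_2-\nu}{\gamma_1-\gamma_2}\Big)=\frac{3\nu\nu_2\sigma_1\sigma_2}{\nu_2-\nu_1}\ne0 .
$$

The same holds with $1\leftrightarrow2$, which proves (ii).

For equal masses, $\gamma_a=\frac78$ and $\nu=\frac14$. The limits of $K-\frac78\ell$ and $Q$ are

$$
K^0_{ab}=-d_a\delta_{ab}+\sigma_a\big(\tfrac78-\tfrac12q_{ab}\big),\qquad Q^0_{ab}=\tfrac32\sigma_aq_{ab}.
$$

The matrix $K^0$ is symmetric for a definite form and has $K^0_{12}=\frac34\sigma_1\ne0$, so its eigenvalues are distinct. Suppose that (i) fails. There are two possibilities.

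First, both diagonal entries of $Q^0$ may vanish in the eigenbasis. Then $\operatorname{tr}Q^0=\operatorname{tr}K^0Q^0=0$. The first equation forces $\kappa_1=\kappa_2=0$. But then $\operatorname{tr}K^0Q^0=\frac9{16}\sigma_1\sigma_2\neq0$.

Second, $Q^0$ may be singular and commute with $K^0$. The first property means $\kappa_1\kappa_2=1$. In the coordinate basis,

$$
[K^0,Q^0]_{12}=-\tfrac{27}{64}\sigma_1\big[\sigma_1(\kappa_1-1)-\sigma_2(\kappa_2-1)\big].
$$

The $\sigma_a$ have equal signs, while $\kappa_1-1$ and $\kappa_2-1$ have opposite signs or vanish. Hence $\kappa_1=\kappa_2=1$, which is the excluded case (b). ∎

## 4. MONODROMY AND CONSTANTS OF MOTION

For given $E$ and $\ell$, the aligned motion takes place on the complex curve $h=E$ in the $(r,p_r)$-plane. Take finitely many loops with a common base point in the regular part of this curve. Transport of $X$ along them generates a matrix group $\mathcal M$, with commutator subgroup $\mathcal M'$. We call the matrices, or the loops, *obstructing* if $\mathcal M'$ leaves no non-constant rational function of $X$ invariant.

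This property persists in families. Let the generators depend holomorphically on a parameter in a connected domain. *If they are obstructing at one point, then they are so outside a countable union of proper analytic subsets.* Indeed, an invariant of degree at most $j$ exists exactly when $\mathcal M'$ acts by scalars on some two-dimensional space of polynomials of degree at most $j$. This is an analytic condition on the parameter and on a point of a compact Grassmannian. By Remmert's theorem its projection to the parameter domain is analytic.

**Lemma 2.** *If obstructing loops exist for one pair $(E,\ell)$ with $\ell\neq0$, there is no additional meromorphic constant of motion. Suppose that, moreover, $\ell>0$ and the loops can be deformed into arbitrarily small complex neighbourhoods of a compact connected set of real aligned states. Then there is no additional real-analytic constant either.*

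*Proof.* The loops persist for nearby $(E,\ell)$, and they are obstructing for almost all of these values. Let $F$ be a meromorphic constant of motion. Almost every rotated copy of $F$ can be restricted to $\Sigma$. The rotated copies of $\Sigma$ fill an open set. It therefore suffices to show that each such restriction is locally a function of $h$ and $\ell$.

Replace $X$ by $tX$, and let $F_0$ be the leading coefficient of $F$ as $t\to0$. It is meromorphic in $r,p_r,\phi,\ell$, rational and homogeneous in $X$, and conserved by the linearized motion [13]. The increments of $\phi$ along loops are additive, so $\phi$ returns to its initial value along every commutator. Hence $F_0$ is invariant under $\mathcal M'$ at almost every base point. It follows that $F_0$ does not depend on $X$. It has degree zero and is a constant of the planar motion.

Consider real, nearly circular planar orbits with large $\ell$. In the circular limit, the azimuth covered per radial period is $2\pi(1+3/\ell^2+\dots)$ for $N\ge1$, and $2\pi(1+2\alpha/\ell^3+\dots)$ for $N=0$. It is not constant. So a dense set of the tori with fixed $h,\ell$ carries dense orbits, and $dF_0\wedge dh\wedge d\ell=0$. By analytic continuation this identity holds for all aligned states.

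After a small change of $(E,\ell)$, if necessary, we thus have $F_0=\Phi(h,\ell)$ near the base point, with $\Phi$ holomorphic. By continuation the same holds along the loops. The difference $F-\Phi(h,\ell)$ is again a constant of motion. If it were non-zero, its leading term would have positive degree in $X$. The second paragraph excludes this.

For real-analytic $F$ the leading terms are polynomials in $X$. Their Fourier components in $\phi$ are separately conserved, since the linearized equations do not contain $\phi$. These components extend to all complex $\phi$ and to a complex neighbourhood of the given compact set. The same argument then applies to each of them. ∎

Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\mathcal M$.

**Lemma 3.** *Suppose that $\mathfrak g$ contains $A$ and the matrices*

$$
\begin{pmatrix}0&Z\\0&0\end{pmatrix},\ Z\in\mathcal V_+,\qquad \begin{pmatrix}0&0\\Z&0\end{pmatrix},\ Z\in\mathcal V_- ,\tag{7}
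$$

*where $\mathcal V_\pm$ are spaces of symmetric matrices whose dimensions are at least the number of spins. Then the loops are obstructing. If these matrices are only limits of elements of a sequence of such algebras, the conclusion holds for all late members of the sequence.*

*Proof.* The matrices of Eq. 7 are eigenvectors of $\operatorname{ad}A$ with non-zero eigenvalues. They therefore lie in $[\mathfrak g,\mathfrak g]$, which is contained in the Lie algebra of the closure of $\mathcal M'$. For two non-proportional symmetric $2\times2$ matrices, $\det(Zv,Z'v)$ is, up to a factor, the Jacobian of two non-proportional quadratic forms. It does not vanish identically. So four of the matrices (two for one spin) map a generic $X$ to a basis.

The closure of $\mathcal M'$ thus has an open orbit and no non-constant rational invariant. Linear independence is an open condition, which gives the last statement. ∎

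## 5. NEWTONIAN ORBITAL MOTION

### 5.1 <u>The homoclinic orbits</u>

For $N=0$ and $d\tau=u^2dt$, Eq. 4 gives

$$
\frac{d^2u}{d\tau^2}=1-\ell^2u+3\lambda u^2,\qquad \frac{d\phi}{d\tau}=\ell-\alpha u .
$$

Let $\ell_*$ be the positive root of $\ell^4=12\lambda$. For $\ell>\ell_*$ there is an unstable circular orbit $u=u_c$, with the homoclinic solution

$$
u=u_c-\Delta\operatorname{sech}^2x,\quad x=k\tau,\quad 16k^4=\ell^4-12\lambda,\quad u_c=\frac{\ell^2+4k^2}{6\lambda},\quad \Delta=\frac{2k^2}{\lambda}.\tag{8}
$$

It is a bound orbit, $u_c>\Delta$, precisely for $\ell_*<\ell<\ell_m$, where $\ell_m$ is the positive root of $\ell^4=16\lambda$. Along it, Eq. 6 reads

$$
\frac{dX}{dx}=\Big(\frac uk\,\Omega+m\operatorname{sech}^2x\,A\Big)X,\qquad \Omega=B+\Big(\frac{\ell}{u_c}-\alpha\Big)A,\qquad m=\frac{\ell\Delta}{ku_c}.\tag{9}
$$

The solution of Eq. 8 has period $i\pi$. We use the two loops $x\to x+i\pi$ at large negative and large positive $x$, joined by the real axis. Their monodromy matrices $M_-$ and $M_+$ are analytic in $\ell$ for all $\ell>\ell_*$, since Eq. 9 is regular at $u=0$. We may therefore study them for $\ell\to\infty$, where

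$$
k\simeq\ell/2,\qquad u_c\simeq\ell/3\alpha,\qquad \Delta/u_c\to3/2,\qquad m\to3 .
$$

### 5.2 <u>Scattering of the tilts</u>

The matrix $\Omega$ has the form of $B$, with $K$ replaced by $\tilde K=K+\alpha-\ell/u_c$. By the implicit function theorem, the equation

$$
\tilde KY+Y\tilde K=Q+YQY
$$

has a real solution $Y=O(1/\ell)$, analytic in $1/\ell$. Conjugation with $\left(\begin{smallmatrix}1&Y\\Y&1\end{smallmatrix}\right)$ turns $\Omega$ into $i\operatorname{diag}(\tilde K-QY,\,-\tilde K+QY)$, and it turns $A$ into

$$
-i(1-Y^2)^{-1}\begin{pmatrix}1+Y^2&2Y\\-2Y&-1-Y^2\end{pmatrix}.\tag{10}
$$

Next we diagonalize $\tilde K-QY$. Its eigenvalues $\omega_a=\gamma_a\ell+O(1)$ are real and distinct. Its eigenbasis differs from that of $K$ by $O(\ell^{-2})$ for unequal masses, and by $O(\ell^{-1})$ for equal masses. In the new basis,

$$
Y_{ab}=\frac{Q_{ab}}{(\gamma_a+\gamma_b)\ell+O(1)}+\text{error},
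$$

where $Q_{ab}$ are the entries of Lemma 1 and the error is $O(\ell^{-3})$ or $O(\ell^{-2})$, respectively. So at least two of $|Y_{11}|,|Y_{12}|,|Y_{22}|$ exceed a constant times $\ell^{-2}$. For one spin $|Y|$ is of order $1/\ell$.

We remove the main diagonal part of Eq. 9 by writing $X=\operatorname{diag}(e^{i\theta_a},e^{-i\theta_a})\tilde X$, with the real phases

$$
\theta_a=\frac{\omega_a}{k}(u_cx-\Delta\tanh x)-m\tanh x .
$$

By Eq. 10, the remaining coefficient matrix is $\operatorname{sech}^2x$ times a matrix with diagonal blocks $O(\ell^{-2})$ and off-diagonal blocks $O(\ell^{-1})$, uniformly in $x$. Define $T$ by $\tilde X(+\infty)=T\tilde X(-\infty)$. The Born series shows that the diagonal blocks of $T$ are $1+O(\ell^{-2})$. Its upper right block is

$$
T_{a\bar b}=-2im\,Y_{ab}I_{ab}+O(\ell^{-3}),\qquad I_{ab}=\int_{-\infty}^{\infty}\operatorname{sech}^2x\;e^{-i(\theta_a+\theta_b)}dx .\tag{11}
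$$

The lower left block is the complex conjugate.

The phase in Eq. 11 is $\Lambda(x-\delta\tanh x)$, where $\Lambda=(\omega_a+\omega_b)u_c/k$ is of order $\ell$ and $\delta\to3/2$. It has two non-degenerate stationary points $\pm x_0$, with $\cosh^2x_0=\delta$. The method of stationary phase yields

$$
I_{ab}=\frac2\delta\sqrt{\frac{\pi}{\Lambda\tanh x_0}}\;\cos\!\Big(\Lambda(x_0-\delta\tanh x_0)+\frac\pi4\Big)+O(\ell^{-1}).\tag{12}
$$

The argument of the cosine has the form $c_{ab}\ell+c'_{ab}+O(1/\ell)$ with $c_{ab}\ne0$. A product of cosines of non-constant linear functions is a non-zero almost periodic function. So there is a sequence $\ell\to\infty$ along which all the cosines stay away from zero. Along it, at least two of $|T_{1\bar1}|,|T_{1\bar2}|,|T_{2\bar2}|$ exceed a constant times $\ell^{-5/2}$.

Now write $T^{-1}\Omega T-\Omega=T^{-1}[\Omega,T]$. The block estimates give

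$$
(T^{-1}\Omega T)_{a\bar b}=i(\omega_a+\omega_b)T_{a\bar b}+O(\ell^{-2}).\tag{13}
$$

Hence at least two of these three entries are non-zero, together with their conjugates in the lower left block. For one spin the single entry is non-zero.

In the variables $e^{\pm2x}$, the two ends of the orbit are regular singular points of Eq. 9. Their exponents are purely imaginary and hence non-resonant. The Frobenius expansions give

$$
M_-=\exp(i\pi u_c\Omega/k),\qquad M_+=T^{-1}M_-T .\tag{14}
$$

These matrices have positive eigenvalues. The Zariski closure of the powers of each therefore contains its one-parameter group, so $\mathfrak g$ contains $\Omega$ and $T^{-1}\Omega T$. For one spin, Lemma 3 applies at once.

For two spins, rescale the eigenvectors of $\Omega$ to a symplectic basis, so that $\mathfrak g\subset\mathfrak{sp}(4,\mathbb C)$. Label them so that $\omega_1>\omega_2>0$. The non-zero eigenvalues of $-i\operatorname{ad}\Omega$ are $\pm2\omega_1$, $\pm(\omega_1+\omega_2)$, $\pm2\omega_2$ and $\pm(\omega_1-\omega_2)$. The first two pairs are always simple.

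One of the two non-zero entries in Eq. 13 belongs to one of these pairs. So $\mathfrak g$ contains the corresponding opposite root vectors. Their commutator is a non-zero multiple of $\operatorname{diag}(1,0,-1,0)$ or $\operatorname{diag}(1,1,-1,-1)$. Together with $\Omega$ it spans the diagonal Cartan subalgebra. Consequently $\mathfrak g$ contains every root component of $T^{-1}\Omega T$, and Lemma 3 applies.

Thus $M_\pm$ are obstructing for some large $\ell$. By persistence they are obstructing for all but countably many $\ell>\ell_*$, in particular for some $\ell<\ell_m$. For such $\ell$ the loops can be pushed arbitrarily close to the closure of the real homoclinic orbit. Lemma 2 now proves Theorem 1 for $N=0$, including its real-analytic part.

### 5.3 <u>Chaos</u>

For one spin and fixed $\mathbf J\ne0$, reduction by rotations leaves two degrees of freedom. The aligned states form an invariant plane, which contains the homoclinic orbit. Put $r_c=1/u_c$ and $y=|\sigma|/\ell$. Eq. 5 gives

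$$
\Omega^2=-(\tilde K+Q)(\tilde K-Q)=-\ell^2(\gamma-r_c)\big(\gamma+3qy(1-y)-r_c\big).\tag{15}
$$

The circular orbit is therefore a saddle-centre unless $r_c$ lies between $\gamma$ and $\gamma+3qy(1-y)$. We show that this band cannot cover the whole range $\ell_*<\ell<\ell_m$. At the ends of that range $r_c$ equals $\ell_*^2/2$ and $\ell_m^2/4$.

Suppose first that $|\sigma|>\ell_*$. Then $\ell_*^4\ge12\gamma|\sigma|\ell_*>12\gamma\ell_*^2$. Near $\ell_*$ we thus have $r_c>6\gamma$ and $y>1$, which is outside the band.

Suppose next that $|\sigma|\le\ell_*$, so that $y<1$. For $\kappa=1$, Eq. 2 gives $q\le2\gamma/3$, and the band lies in $[\gamma,3\gamma/2]$. Since $\lambda/\ell$ does not increase with $\ell$, we have $\ell_m^3\le\frac43\ell_*^3$. The two end values of $r_c$ then have a ratio of at least $2(3/4)^{2/3}>3/2$. So $r_c$ leaves the band.

In both cases there is an interval of $\ell$ with a saddle-centre and a bound homoclinic orbit. We use Lerman's theorem [21], see also [15], [16]:

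*Let a real-analytic Hamiltonian system with two degrees of freedom have an orbit homoclinic to a saddle-centre. If the linear scattering map of the centre plane along this orbit is not a rotation, then every sufficiently small Lyapunov periodic orbit has transverse homoclinic orbits in its energy level.*

The scattering map is defined up to rotations, and Eq. 14 holds with it in place of $T$ whenever the circular orbit is a saddle-centre. If it were a rotation, it would commute with $\Omega$. Then $M_+=M_-$, and the loops would not be obstructing. By section 5.2 this happens for at most countably many $\ell$. Lerman's theorem and the Smale-Birkhoff theorem now give Theorem 3.

The periastra of these chaotic orbits are at most a few times $GM/c^2$ for spins within the Kerr bound. There the truncated Hamiltonian is no longer quantitatively accurate.

## 6. POST-NEWTONIAN ORBITAL MOTION

### 6.1 <u>The energy curve</u>

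For $N=1,2,3$ the polynomial $f'$ has a simple root $p_c^2$, possibly complex. It is non-zero because $f'(0)=1/2$. For $N=1$ it is $2/(1-3\nu)$. For $N=2,3$, a polynomial $f'$ without a simple root would be proportional to $(1+bp^2)^j$ with $j=2$ or $3$. By Eq. 3 this requires

$$
3(1-5\nu+5\nu^2)=(1-1/j)(1-3\nu)^2 .
$$

That is impossible, since $3(1-5\nu+5\nu^2)-(1-3\nu)^2=2-9\nu+6\nu^2>0$ for $0<\nu\le1/4$.

Introduce $p$ and $\chi$ by $\ell u=p\cos\chi$, $p_r=p\sin\chi$, and put $\xi=\cos\chi$, $\vartheta=\phi-\chi$. With $h$ regarded as a function of $p,\chi,\ell$, Hamilton's equations become

$$
\dot\chi=\frac{p\,\xi^2}{\ell}\frac{\partial h}{\partial p},\qquad \dot\vartheta=\frac{\partial h}{\partial\ell}-\frac{\xi\sin\chi}{\ell}\frac{\partial h}{\partial\chi}.\tag{16}
$$

Now set $\ell=\varepsilon^{-2}$, $p=p_c+\varepsilon\eta$ and $E=f(p_c^2)+\varepsilon^2e$. The spin terms in $h$ are $O(\varepsilon^4)$. As $\varepsilon\to0$ the energy curve tends to

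$$
\tfrac12f_2\,\eta^2+V(\xi)=e,\qquad V(\xi)=p_c\,\xi\;g\big(p_c^2,\,p_c^2(1-\xi^2)\big),\qquad f_2=4p_c^2f''(p_c^2)\ne0 .\tag{17}
$$

Here $V$ is an odd polynomial of exact degree $D=2N+1$. We fix $e$ so that $(1-\xi^2)(e-V)$ has simple roots. With $\zeta=\eta\sin\chi$, Eq. 16 gives

$$
\begin{aligned}
d\vartheta&=\frac{\varepsilon}{p_cf_2}\,U(\xi)\frac{d\xi}{\zeta}+O(\varepsilon^2),\qquad U=\xi V'+\frac{V-\xi V'}{\xi^2},\\
u^3dt&=-\frac{\varepsilon^3p_c^2}{f_2}\,\xi\,\frac{d\xi}{\zeta}+O(\varepsilon^4).
\end{aligned}\tag{18}
$$

The function $U$ is also a polynomial of exact degree $D$.

The curve of Eq. 17 covers two affine hyperelliptic curves, with coordinates $(\xi,\zeta)$ and $(\xi,\eta)$. The standard bases of their first cohomology groups are

$$
\xi^j\,\frac{d\xi}{\zeta}\quad(0\le j\le D),\qquad \xi^j\,\frac{d\xi}{\eta}\quad(0\le j\le D-2).\tag{19}
$$

Pull-back by a finite covering is injective on cohomology. Under the time reversal $\chi\to-\chi$ the first family is odd and the second is even. So all these classes are independent, and they take any prescribed periods on suitable complex linear combinations of finitely many loops.

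We choose the loops to avoid $\eta=0$ and $\xi=0$. They then persist for small $\varepsilon$. Time reversal is an exact symmetry of the energy curve. Periods of the second family can be prescribed on *symmetric* combinations of loops. On these, the odd forms $d\vartheta$ and $u^3dt$ have period exactly zero for every $\varepsilon$.

### 6.2 <u>Leading-order spin couplings</u>

In the frame rotating with $\vartheta$ instead of $\phi$, Eq. 6 becomes $dX=\mathcal AX$, with

$$
\mathcal A=A\,d\vartheta+\big(\hat K+e^{2i\chi}Q_++e^{-2i\chi}Q_-\big)u^3dt .\tag{20}
$$

Here $\hat K=i\operatorname{diag}(K,-K)$, and $Q_\pm$ are the upper right and lower left parts of $B$. The change of frame is single-valued along the loops.

We work in the eigenbasis of $K$. In case (ii) of Lemma 1 we also conjugate with $\operatorname{diag}(\ell^{1/2},\ell^{-1/2},\ell^{-1/2},\ell^{1/2})$. This leaves $A$ and $\hat K$ unchanged and keeps $Q_\pm$ bounded. It gives non-zero limits to the entries $11,12$ of $Q_+$ and to the entries $22,12$ of $Q_-$. Thus, for two spins, each of the limits $Q_\pm^0$ has at least two non-zero entries among $11,12,22$.

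The form $\mathcal A$ is a diagonal matrix of order $\varepsilon$ plus a remainder of order $\varepsilon^3$. Integrating the diagonal part exactly and the remainder to first order, we obtain for the monodromy matrix $M_L$ of each loop $L$

$$
\log M_L=\oint_L\mathcal A+O(\varepsilon^4).\tag{21}
$$

For all but countably many small $\varepsilon$, the logarithm lies in $\mathfrak g$. To see this, let $\rho_i(\varepsilon)$ be its eigenvalues, which tend to zero. A relation $\sum n_i\rho_i=2\pi in$ with integers $n_i$ and $n\neq0$ can hold only at isolated values of $\varepsilon$. Away from all these values, every multiplicative relation among the $e^{\rho_i}$ comes from an additive relation among the $\rho_i$. The Zariski closure of the powers of $M_L$ then contains $\exp(t\log M_L)$ for all $t$.

Choose a sequence of such $\varepsilon\to0$. Let $\mathfrak g_0$ be the Lie algebra of limits of elements of the corresponding algebras $\mathfrak g$. We take three linear combinations of Eq. 21.

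Since $\deg U\ge3$, the leading terms in Eq. 18 have independent classes. There are therefore bounded combinations of loops on which $(\varepsilon^{-1}d\vartheta,\ \varepsilon^{-3}u^3dt)$ has the exact periods $(1,0)$ and $(0,1)$. They give the following elements of $\mathfrak g$,

$$
A+\varepsilon^2W_1+O(\varepsilon^3),\qquad \hat K+W_2+O(\varepsilon),\tag{22}
$$

where $W_1,W_2$ are linear combinations of $Q^0_\pm$. In particular $A\in\mathfrak g_0$.

On a symmetric combination only the term $i(Q_+-Q_-)\sin2\chi\,u^3dt$ survives. Its leading part is proportional to $\xi^2d\xi/\eta$. For $D\ge5$ this is one of the forms in Eq. 19. For $D=3$, write $V=v_1\xi+v_3\xi^3$. Since $d\eta$ is exact, the form is cohomologous to $-(v_1/3v_3)\,d\xi/\eta$, and

$$
v_1=-p_c\big[1+\tfrac12(3+2\nu)p_c^2\big]\ne0
$$

because $p_c^2>0$ for $N=1$. So the form has a non-zero period in every case, and $Q_+^0-Q_-^0\in\mathfrak g_0$. Commuting with $A$ gives $Q_+^0,Q_-^0\in\mathfrak g_0$. For one spin, Lemma 3 applies.

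For two unequal masses, the second element of Eq. 22, divided by $\ell$, tends to $i\operatorname{diag}(\gamma_1,\gamma_2,-\gamma_1,-\gamma_2)$. For equal masses, add $\frac78\ell$ times the first element to the second. The limit is $i\operatorname{diag}(K^0,-K^0)$ plus a combination of $Q^0_\pm$. By Lemma 1, in either case $\mathfrak g_0$ contains a diagonal matrix independent of $A$. It thus contains the diagonal Cartan subalgebra, and with it each root component of $Q^0_\pm$.

Lemmas 3 and 2 complete the proof of Theorem 1.

### 6.3 <u>The complete 3PN Hamiltonian</u>

With the next-to-leading spin terms [18]–[20], the Hamiltonian keeps the form

$$
h=h_0+u^3\Big[\sum_a\gamma_a\,\mathbf s_a\cdot\mathbf l+w\Big].
$$

Now $\gamma_a$ is of first degree in $p^2,p_r^2,u$, and $w$ is a quadratic form in the spins. The aligned motion is still planar and time-reversal symmetric, and its spin terms are still $O(\varepsilon^4)$. Sections 4 and 6.1 therefore hold unchanged, with $D=7$.

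In terms of $\mathbf a_1=\nu_2\mathbf s_1$ and $\mathbf a_2=\nu_1\mathbf s_2$, and at $u=0$,

$$
w=\sum_{a,b}\big[b_{ab}(\mathbf a_a\!\cdot\mathbf n)(\mathbf a_b\!\cdot\mathbf n)+c_{ab}\,p_r(\mathbf a_a\!\cdot\mathbf n)(\mathbf a_b\!\cdot\mathbf p)+e_{ab}(\mathbf a_a\!\cdot\mathbf p)(\mathbf a_b\!\cdot\mathbf p)\big]+\dots\tag{23}
$$

The omitted terms contain either $\mathbf a_a\cdot\mathbf a_b$ or two factors $(\mathbf n\times\mathbf p)\cdot\mathbf a_a$, and the $e_{ab}$ are constants. From [19] and Eq. 23 of [20], in the rest frame,

$$
\begin{aligned}
b_{11}&=\kappa_1\big(\tfrac32+\tfrac{15}4\nu p_r^2\big)+p^2\Big[\nu_2^2\big(\tfrac94\kappa_1-\tfrac{21}8\big)+\nu\big(\tfrac{21}4\kappa_1-3\big)+\tfrac94\kappa_1\nu_1^2\Big],\\
c_{11}&=\nu_2^2\big(\tfrac{15}4-\tfrac92\kappa_1\big)+\nu\big(\tfrac92-6\kappa_1\big),\\
b_{12}&=b_{21}=\tfrac32+\tfrac{15}4\nu p_r^2+\tfrac34\nu p^2,\qquad c_{12}+c_{21}=-6\nu-\tfrac32(\nu_1^2+\nu_2^2).
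\end{aligned}\tag{24}
$$

The entries $22$ follow by exchanging the labels.

We linearize $\dot{\mathbf s}_a=(\partial h/\partial\mathbf s_a)\times\mathbf s_a$. The orbital plane is tilted only by $O(z/\ell)$. Within it, $\mathbf n$ and $\mathbf p$ are represented by the complex numbers $e^{i(\vartheta+\chi)}$ and $ipe^{i\vartheta}$. The result has the form of Eq. 20, but with coefficients depending on $\chi$.

The diagonal blocks are

$$
A\,d\vartheta+i\ell\operatorname{diag}(\gamma_a,-\gamma_a)\,u^3dt+O(\varepsilon^3).
$$

The terms omitted in Eq. 23 contribute only to the remainder here, at the order needed. In the upper right block, $e^{2i\chi}Q$ is replaced by

$$
\big(b\,e^{2i\chi}+ic\,p^2\sin\chi\,e^{i\chi}-e\,p^2\big)_{(ab)}+O(1/\ell).\tag{25}
$$

Brackets denote symmetrization. We have normalized $z_a$ by $\sqrt{|\sigma_a|}$ and suppressed fixed non-zero diagonal factors on both sides. The lower left block follows from $\chi\to-\chi$. Eq. 21 remains valid.

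First take a combination of loops with period $1$ for $\xi^7d\xi/\zeta$ and period $0$ for the other forms in Eq. 19. The leading parts of $\ell\gamma_au^3dt$ have degree at most three in $\xi$, while $U$ has degree seven. Hence $A\in\mathfrak g_0$.

Next take symmetric combinations. The displayed diagonal terms are odd forms and drop out exactly. Commutators with $A$ separate the two off-diagonal blocks from the rest. Only the part of Eq. 25 that is odd in $\chi$ contributes. It equals $i\sin2\chi\,(b+\frac12p^2c)_{(ab)}$, and by Eq. 24

$$
\big(b+\tfrac12p^2c\big)_{(ab)}=\Big[\tfrac32+\tfrac{15}4\nu p^2(1-\xi^2)\Big]Z_{ab}+\tfrac38p^2Z'_{ab},\tag{26}
$$

$$
Z=\begin{pmatrix}\kappa_1&1\\1&\kappa_2\end{pmatrix},\qquad Z'=\begin{pmatrix}6\kappa_1\nu_1-2\nu_2&-1\\-1&6\kappa_2\nu_2-2\nu_1\end{pmatrix}.
$$

After multiplication with $\sin2\chi\,u^3dt$, the two forms $\xi^2d\xi/\eta$ and $\xi^4d\xi/\eta$ occur. They are independent by Eq. 19. So $\mathfrak g_0$ contains both $Z$ and $Z'$ in each off-diagonal block.

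For one spin the entry $\kappa\neq0$ suffices. For two spins, let object 1 be the heavier one, so that $\nu_1\geq\frac12$. Since $\kappa_1\ge1$, the entry $Z'_{11}$ is positive, while $Z'_{12}$ is negative. All entries of $Z$ are positive, so $Z$ and $Z'$ are not proportional. Lemmas 3 and 2 prove Theorem 2.

In particular, the next-to-leading terms leave no counterpart of the extra constant which two black holes of equal mass possess at leading order.
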